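\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ls}{\mathsf L}
\newcommand{\D}{\mathsf D}
\newcommand{\s}[1]{\mathtt{#1}}
\newcommand{\step}[2]{\xrightarrow[#2]{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Incomparability of systems of sets of lengths]{An elementary proof of the incomparability theorem for systems of sets of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL(G)$ be the system of sets of lengths of a Krull monoid with finite class group $G$ and prime divisors in all classes. Geroldinger and Schmid compared these systems for groups with a common Davenport constant $m$. Their theorem gives maximality and minimality properties of four families of groups, and it shows that, for $m\ge4$, the inclusion $\LL(C_m)\subset\LL(C_2^{m-1})$ holds exactly when $m\le6$. We give a short proof of the whole theorem which quotes only two classical facts on the Davenport constant.
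\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $H$ be a Krull monoid whose class group $G$ is finite and has a prime divisor in each class. The sets of lengths of $H$ are those of the monoid of zero-sum sequences over $G$ (see \cite{GHK}), and $\LL(G)$ denotes the system of all these sets. The Characterization Problem asks whether $\LL(G)$ determines $G$ once the Davenport constant $\D(G)$ is at least four. The answer is known to be positive for groups of rank at most two \cite{GS-char} and for the groups $C_n^r$ \cite{Zh}.

Since $\D(G)$ can be read off from $\LL(G)$, it was proposed in \cite{GSZ} to study the inclusions within the finite family
\[
\Omega_m=\big(\LL(G)\big)_{\D(G)=m}\,,
\]
indexed by isomorphism classes of finite abelian groups. A member $\LL(G)$ is \emph{maximal} (resp.\ \emph{minimal}) if no member $\LL(G')$ with $G'\not\cong G$ contains it (resp.\ is contained in it). It is \emph{incomparable} if it has both properties. For $G\cong C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r$, put $\D^*(G)=1+\sum_i(n_i-1)$. The following theorem is due to Geroldinger and Schmid \cite[Theorem 1.1]{GS}.

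\begin{theorem}\label{main}~
\begin{enumerate}
\item Let $m\in[4,6]$. Then $\LL(C_m)\subsetneq\LL(C_2^{m-1})$. In $\Omega_m$, the first system is minimal and the second is maximal.
\item Let $m\ge7$. Then both $\LL(C_m)$ and $\LL(C_2^{m-1})$ are incomparable in $\Omega_m$.
\item Let $m\ge5$. Then $\LL(C_2^{m-4}\oplus C_4)$ is a maximal member of $\Omega_m$.
\item Let $n\ge2$. Then $\LL(C_2\oplus C_{2n})$ is a maximal member of $\Omega_{2n+1}$, and a minimal member of the subfamily indexed by the groups $G$ with $\D(G)=\D^*(G)$.
\end{enumerate}
\end{theorem}

The proof in \cite{GS}, which is the only one we know of, realizes the sets in $\LL(C_6)$ over $C_2^5$ one family at a time. It depends on the analysis of $C_6$ in \cite{GS-AP} and on explicit descriptions of $\LL(C_m)$ and $\LL(C_2^{m-1})$ for $m\in[4,5]$ from \cite{GHK,GSZ}. It also uses the determination of the largest minimal distance \cite{GZ-min}, the classification of the groups with catenary degree $\D(G)-1$ \cite{GZ-cat}, and results on products of three atoms over groups of rank two \cite{GGY}. None of these results is needed here. Four arguments take their place.
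\begin{itemize}
\item For $m\le6$, one extremal argument shows that a sequence over $C_m$ whose set of lengths has a gap is of a very restricted form (Proposition \ref{gap}).
\item The lengths of such a sequence occur along a single path of factorizations. This path can be copied to cycle decompositions of an $m$-gon with at most two chords, so the sets of lengths never have to be listed (Proposition \ref{copy}).
\item The set $\{2,4,\D(G)\}$ already characterizes the groups $C_2^r\oplus C_4$ (Proposition \ref{three}).
\item One atom rules out all groups $C_{n_1}\oplus C_{n_2}$ with $n_1\ge4$ in the last part of Statement 4.
\end{itemize}
Some of the auxiliary statements are known. We give their sources and prove them as well. Section \ref{sec2} collects the tools. Statement 1 is proved in Section \ref{sec3}, Statement 2 in Section \ref{sec4}, and Statements 3 and 4 in Section \ref{sec5}.

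\section{Background on zero-sum sequences and their sets of lengths}\label{sec2}

Intervals $[k,\ell]$ consist of integers, and $G$ is a finite abelian group. A \emph{sequence} $S$ over $G$ is a finite multiset, written multiplicatively. It has a length $|S|$, a sum $\sigma(S)$, a support $\supp(S)$, and multiplicities $\mathsf v_g(S)$. The sequence $-S$ arises by negating all terms. An \emph{atom} is a minimal nonempty zero-sum sequence, and a \emph{pair} is an atom $g(-g)$ of length two. For a zero-sum sequence $A$, the set of lengths $\Ls(A)$ consists of all $\ell$ such that $A$ is a product of $\ell$ atoms, and $\LL(G)$ is the set of all $\Ls(A)$.

The Davenport constant $\D(G)$ is the largest length of an atom. Equivalently, it is the least length which forces a nonempty zero-sum subsequence. The two results we quote are the following (see \cite[Chapter 5]{GHK}).
\begin{enumerate}
\item[(D1)] $\D(G)\ge\D^*(G)$, with equality for $p$-groups and for groups of rank at most two.
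\item[(D2)] The atoms of length $n$ over $C_n$ are the sequences $g^n$ with $\ord(g)=n$.
\end{enumerate}
Since $\Ls(0^yA)=y+\Ls(A)$, the system $\LL(G)$ is closed under shifts by integers $y\ge0$. If $0\nmid A$, then
\begin{equation}\label{size}
|A|/\D(G)\le\min\Ls(A)\le\max\Ls(A)\le|A|/2 .
\end{equation}

Part 2 of the next lemma is \cite[Lemma 4.2.2]{GSZ}. Merging two terms, as in Part 3, is a standard device (compare \cite{GY}).

\begin{lemma}\label{basic}
Let $A$ be a zero-sum sequence over $G$.
\begin{enumerate}
\item If $A=UV$ with atoms $U,V$, and $3\le\ell\in\Ls(A)$, then $\ell\le\min\{|U|,|V|\}$.
\item If $g\ne0$, then $\max\Ls\big(g(-g)A\big)=1+\max\Ls(A)$.
\item Replacing two terms of $A$ by their sum lowers $\max\Ls(A)$ by $0$ or $1$.
\item \textup{(Exchange)} Let $xyS$ and $(x+y)T$ be two factors of a factorization of $A$ of length $\ell$. If $\ell+1\notin\Ls(A)$, then $(x+y)S$ and $xyT$ are atoms.
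\end{enumerate}
\end{lemma}

\begin{proof}
1. Each of the $\ell$ factors uses a term of $U$ and a term of $V$. Otherwise it would equal $V$ or $U$, and $\ell$ would be two.

2. and 3. The number $\max\Ls(A)$ is the largest number of blocks in a partition of $A$ into nonempty zero-sum sequences. For 2., regroup two blocks $gS$ and $(-g)T$ as $g(-g)$ and $ST$. For 3., unite the blocks containing the two terms; conversely, every partition of the new sequence gives one of $A$.

4. By 3., $(x+y)S$ is an atom and $xyT$ is a product of at most two atoms. Two atoms would give $\ell+1\in\Ls(A)$.
\end{proof}

For the rest of this section let $m=\D(G)\ge4$. By Lemma \ref{basic}.1 and its proof, the sets in $\LL(G)$ which contain $\{2,m\}$ are exactly the sets
\[
L_U=\Ls\big(U(-U)\big),\quad\text{where $U$ is an atom of length $m$.}
\]
A \emph{relation} of such an atom $U$ is a nonempty zero-sum sequence $S(-T)$, where $ST\mid U$ and the supports of $S$ and $T$ are disjoint. Relations have length at least three, and their nonempty zero-sum subsequences are again relations. If a relation $W$ is an atom, then $U(-U)$ is the product of $W$, $-W$, and $m-|W|$ pairs, so that
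\begin{equation}\label{rel}
m+2-|W|\in L_U .
\end{equation}
The following lemma is a variant of \cite[Lemma 3.4.2]{GZ-cat}. What matters below is that $h$ can be prescribed.

\begin{lemma}\label{split}
Let $U$ be an atom of length $m$. Then $\supp(U)$ generates $G$. For any distinct $g,h\in\supp(U)$ we can write
\[
U=RT\quad\text{with}\quad\sigma(T)=g,\quad h\mid T,\quad g\nmid T,\quad\text{and}\quad|R|+1\in L_U .
\]
If $2g\ne0$, then $|R|+1\in[3,m-1]$.
\end{lemma}

\begin{proof}
Let $h\in\supp(U)$ and $x\in G$. The sequence $xh^{-1}U$ has length $m$, so it has a zero-sum subsequence $xR$ with $R\mid h^{-1}U$. This proves the first claim. Now take $x=g$. Then $R$ contains all copies of $g$ in $U$, because $gR\nmid h^{-1}U$. Hence $T=R^{-1}U$ has sum $g$, contains $h$, and does not contain $g$. Since $T$ is zero-sum free, the relation $(-g)T$ is an atom, and \eqref{rel} gives $|R|+1\in L_U$. Finally, $|T|\ge2$, and $|R|=1$ implies $R=g$ and $2g=0$.
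\end{proof}

The next lemma is \cite[Theorem 6.6.3]{GHK}.

\begin{lemma}\label{two}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $G\cong C_m$ or $G\cong C_2^{m-1}$.
\item[(b)] $L_U=\{2,m\}$ for all atoms $U$ of length $m$.
\item[(c)] $\{2,m\}\in\LL(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) holds, then $U=g^m$ or all terms of $U$ have order two. In both cases an atom dividing $U(-U)$ is a pair or equals $\pm U$, which gives (b). Clearly (b) implies (c). If $L_U=\{2,m\}$, then Lemma \ref{split} shows that $\supp(U)$ is a singleton or consists of elements of order two, and (a) follows.
\end{proof}

We close with a form of \cite[Theorem 3.5]{GSZ}. The three atoms in the proof come from a well-known construction (compare \cite[Theorem 6.3.4]{GHK}).

\begin{proposition}\label{only}
Let $G_1\not\cong G_2$ have Davenport constant $m\ge4$, and let one of them be cyclic or an elementary $2$-group. If $\LL(G_1)\subset\LL(G_2)$, then $G_1\cong C_m$ and $G_2\cong C_2^{m-1}$.
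\end{proposition}

\begin{proof}
Choose $L\in\LL(G_1)$ containing $\{2,m\}$. It lies in both systems, so by Lemma \ref{two} it equals $\{2,m\}$ and both groups satisfy (a). Put $k=\lfloor m/2\rfloor$. It suffices to show that $\{3,m+k\}$ is contained in a set of lengths over $C_2^{m-1}$, but in none over $C_m$.

Take an atom $e_1\cdots e_m$ over $C_2^{m-1}$ and set
\[
S_1=e_1\cdots e_k,\qquad S_2=e_{k+1}\cdots e_m,\qquad S_3=x\prod_{i=1}^{k-1}(e_i+e_{k+i}),
\]
where $x$ is chosen so that the three sums agree. Each of $S_1S_2$, $S_1S_3$, $S_2S_3$ becomes linearly independent when one term is deleted, so it is an atom. Their product consists of $m+k$ pairs.

Assume that a product $A$ of three atoms over $C_m$ has a factorization of length $m+k$. Then $0\nmid A$ by Lemma \ref{basic}.1, so $3m\ge|A|\ge2(m+k)\ge3m-1$. Write $\delta_g=\mathsf v_g-\mathsf v_{-g}$. If $|A|=3m$, then $A=g_1^mg_2^mg_3^m$ by (D2), so $|\delta_g(A)|\ge m$ for some $g$. But $A$ is a product of pairs and at most one atom of length three, a contradiction. If $|A|=3m-1$, then $A$ is a product of pairs. By (D2), the atom $V$ of length $m-1$ among the three satisfies $m\mid\delta_g(V)$, hence $\delta_g(V)=0$, for all $g$. As $C_m$ has at most one element of order two, $V$ is divisible by a pair, again a contradiction.
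\end{proof}

\section{Proof of Theorem \ref{main}.1}\label{sec3}

In this section $m\in[4,6]$. In view of Proposition \ref{only}, our task is to prove that $\LL(C_m)\subset\LL(C_2^{m-1})$. We first fix notation for the two groups.

We write $C_m=\Z/m\Z=\{\s0,\s1,\s2,\dots\}$; thus $\s1^4\s2$ is a sequence with five terms. Consider a sequence of nonzero elements which is not divisible by a pair. It has at most one term of order two, and after an automorphism its support lies in one of the sets below. We list all atoms of length at least three over these sets.
\begin{equation}\label{atoms}
\begin{array}{lll}
m=4: & \{\s1,\s2\} & \s1^4,\ \s1^2\s2;\\
m=5: & \{\s1,\s2\} & \s1^5,\ \s1^3\s2,\ \s1\s2^2,\ \s2^5;\\
m=6: & \{\s1,\s2,\s3\} & \s1^6,\ \s1^4\s2,\ \s1^2\s2^2,\ \s2^3,\ \s1^3\s3,\ \s1\s2\s3;\\
     & \{\s1,\s3,\s4\} & \s1^6,\ \s1^2\s4,\ \s4^3,\ \s1^3\s3,\ \s1\s3\s4^2.
\end{array}
\end{equation}
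The \emph{norm} of a zero-sum sequence is the sum of its terms, read as integers in $[1,m]$, divided by $m$. It is additive, so a factorization into atoms of norm one has maximal length.

A zero-sum sequence over $C_m\setminus\{\s0\}$ is called \emph{special} if, after an automorphism, the subsequence $S$ of its terms different from $\pm\s1$ satisfies
\[
|S|\le1,\qquad\text{or}\qquad m=6\ \text{ and }\ S\in\{\s2^2,\ \s2\s4\}\cup\{\s3^u : u\ge2\}.
\]

We identify $C_2^{m-1}$ with the group of even subsets of an $m$-element set $\{a,b,c,\dots\}$ under symmetric difference. Only the two-element subsets will be used, that is, the edges of the complete graph. A sequence of edges has sum zero if and only if all degrees are even, so the atoms among such sequences are the cycles. We denote a cycle by its vertices: $(abc)$ is a triangle, and $(ab)$ is the pair formed by two copies of the edge $ab$. Let $Z=(abc\dots)$ be the $m$-gon through all vertices in alphabetical order.

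\subsection{On sets of lengths in $\LL(C_m)$ with a gap}

\begin{proposition}\label{gap}
Let $A$ be a zero-sum sequence over $C_m\setminus\{\s0\}$. If $\Ls(A)$ is not an interval, then $A$ is special.
\end{proposition}

\begin{proof}
Fix $\ell\in\Ls(A)$ with $\ell<\max\Ls(A)$ and $\ell+1\notin\Ls(A)$. Call $(U,V)$ \emph{critical} if $U$ and $V$ are two factors of a factorization of $A$ of length $\ell$, and $\max\Ls(UV)\ge3$. In that case $3\notin\Ls(UV)$, so $\max\Ls(UV)\ge4$ and $|U|,|V|\ge4$. We prove two assertions.

\begin{enumerate}
\item[\textbf{A1.}] There is a critical $(U,V)$.
\item[\textbf{A2.}] Let $(U,V)$ be critical with $(|U|,|V|)$ lexicographically minimal. Then no sum of two terms of $U$ occurs in $U^{-1}A$, and no sum of two terms of $V$ occurs in $(UV)^{-1}A$.
\end{enumerate}

\emph{Proof of} \textbf{A1}. Assume there is none. Take a factorization of length $\ell$ with as many pairs as possible. Its other factors form a factorization $z_0$, say of length $\ell_0$, of a sequence $A_0$. Two factors $gS$ and $(-g)T$ of $z_0$ could be replaced by $g(-g)$ and $ST$, where $ST$ is an atom by our assumption. So no pair divides $A_0$, and we may suppose that $\supp(A_0)$ lies in one of the sets in \eqref{atoms}.

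By Lemma \ref{basic}.2 we have $\max\Ls(A_0)\ge\ell_0+2$. Hence $z_0$ has a factor $V$ of norm greater than one, and there are two possibilities.
\begin{itemize}
\item $m=5$ and $V=\s2^5$. Multiplication by $3$ turns $\s2^5$ and $\s1\s2^2$ into atoms of norm one. So $z_0$ also has a factor $U\in\{\s1^5,\s1^3\s2\}$, and $(\s1\s2^2)^2$ properly divides $UV$.
\item $m=6$ and $V\in\{\s4^3,\s1\s3\s4^2\}$. Since $|A_0|\ge3(\ell_0+2)$ and $\mathsf v_{\s3}(A_0)\le1$, the atom $U=\s1^6$ is a factor of $z_0$, and $(\s1^2\s4)^2$ properly divides $UV$.
\end{itemize}
In both cases $(U,V)$ is critical, a contradiction.

\emph{Proof of} \textbf{A2}. Otherwise an exchange (Lemma \ref{basic}.4) gives a factorization of length $\ell$ in which $(U,V)$ has become $(U',V')$, with $(|U'|,|V'|)$ lexicographically smaller. The product $U'V'$ equals $UV$ or arises from it by merging two terms. Thus $\max\Ls(U'V')\ge4-1$, and $(U',V')$ is critical, a contradiction.

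\smallskip
Let $(U,V)$ be as in \textbf{A2}, so that $4\le|U|\le|V|$. We may suppose that $U$ is listed in \eqref{atoms} and contains $\s1$. We have $U\ne\s1\s3\s4^2$, since \textbf{A2} would then force $V$ to be a power of $\s3$. So $U$ has norm one, and therefore $V$ does not. For $m=6$ and $|U|\ge5$ this leaves $V\in\{\s4\s5^4,\s5^6\}$. For $m=5$ and $U=\s1^5$, a factorization of $UV$ into at least four atoms contains a pair, so $V=\s4^5$. Now \textbf{A2} determines the subsequence $S$ of terms of $A$ different from $\pm\s1$:
\[
\begin{array}{c|c|cc|cccc}
m&4&5&5&6&6&6&6\\ \hline
U&\s1^4&\s1^3\s2&\s1^5&\s1^3\s3&\s1^2\s2^2&\s1^4\s2&\s1^6\\
S&\text{empty}&\s2&\text{empty}&\s3^u\ (u\ge1)&\s2^2&\s2\text{ or }\s2\s4&\s3^u\ (u\ge0)
\end{array}
\]
In every case $A$ is special.
\end{proof}

\subsection{On special sequences}

\begin{proposition}\label{copy}
If $A$ is special, then $\Ls(A)\in\LL(C_2^{m-1})$.
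\end{proposition}

\begin{proof}
Let $S$ be as in the definition, and put $Z_\pm=(\pm\s1)^m$ and $E=\s1(-\s1)$. Every factorization of $A$ has the form $C\,Z_+^iZ_-^jE^t$, where the \emph{core} $C$ consists of the factors containing a term of $S$. For $m=6$, apply the identities
\[
\s1^4\s2\cdot\s1^4\s2=\s1^2\s2^2\cdot Z_+,\qquad
\s1^4\s2\cdot\s1^2\s4=\s2\s4\cdot Z_+,\qquad
\s1^3\s3\cdot\s1^3\s3=\s3^2\cdot Z_+,
\]
and their negatives, from left to right as long as possible. This does not change the length, and we call the resulting factorizations \emph{reduced}. If $S=\s3^u$ with $u\ge3$, then every reduced factorization contains the atom $\s3^2$, and deleting it from $A$ merely shifts $\Ls(A)$. So we may suppose that $|S|\le2$.

By \eqref{atoms}, the cores of reduced factorizations are the entries in the upper lines of the table below. Its five parts belong to the cases where $S$ is empty, a single term $w\in[2,m-2]$, $\s3^2$, $\s2^2$, and $\s2\s4$. The symbol $C\step{F}{d}C'$ means that $CF$ is the product of $C'$ and $d$ pairs. The lower lines are identities over $C_2^{m-1}$. There $X$ and $Y$ are the cycles of lengths $w+1$ and $m-w+1$ into which a chord divides $Z$, with $w=3$ in (iii).
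\[
\renewcommand{\arraystretch}{1.5}\setlength{\arraycolsep}{3pt}
\begin{array}{lccccccc}
\text{(i)}&\emptyset&\step{Z_+Z_-}{m}&\emptyset\\
&\emptyset&\step{Z^2}{m}&\emptyset\\[3pt] \hline
\text{(ii)}&w(-\s1)^w&\step{Z_+}{w}&w\s1^{m-w}&\step{Z_-}{m-w}&w(-\s1)^w\\
&X&\step{Z}{w}&Y&\step{Z}{m-w}&X\\[3pt] \hline
\text{(iii)}&\s3^2&\step{Z_+Z_-}{3}&\s1^3\s3\cdot\s3\s5^3&\step{}{3}&\s3^2\\
&X&\step{Z^2}{3}&Y\cdot Z&\step{}{3}&X\\[3pt] \hline
\text{(iv)}&\s1^2\s2^2&\step{Z_-}{2}&\s2\s5^2\cdot\s2\s5^2&\step{Z_+}{2}&\s2\s5^2\cdot\s1^4\s2&\step{}{2}&\s1^2\s2^2\\
&(acef)&\step{Z}{2}&(abc)(cde)&\step{Z}{2}&(abc)(abcef)&\step{}{2}&(acef)\\[3pt] \hline
\text{(v)}&\s2\s4&\step{Z_+Z_-}{2}&\s1^4\s2\cdot\s4\s5^4&\step{}{2}&\s2\s5^2\cdot\s1^2\s4&\step{}{2}&\s2\s4\\
&(abed)&\step{Z^2}{2}&(adcbef)\cdot Z&\step{}{2}&(abcd)(bcde)&\step{}{2}&(abed)
\end{array}
\]

Each line returns to its first entry, and its labels $d$ add up to $m$. So distinct cores in a line have distinct values of $\mathsf v_{\s1}$ modulo $m$. Since $t\equiv\mathsf v_{\s1}(A)-\mathsf v_{\s1}(C)\pmod m$, a reduced factorization is determined by $t$, and following an arrow raises $t$ to the next value allowed by this congruence. If the arrow cannot be followed because a factor $Z_\pm$ is missing, then all terms $\s1$ or all terms $-\s1$ lie in $E^t$, so $t$ is maximal. Hence the reduced factorizations of $A$ form a single path
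\[
z_0\to z_1\to\dots\to z_q .
\]
The factors $E$ of $z_0$ and the factors $Z_\pm$ of $z_q$ occur along the whole path. Delete them, and let $L$ be the set of lengths along the resulting path. Then $\Ls(A)=y+L$ for some $y\ge0$.

The path now starts at some $C\,Z_+^iZ_-^j$. Put $B=C^*Z^{i+j}$, where $C^*$ is the entry below $C$. Corresponding entries have equally many atoms, and corresponding arrows consume and release equally many atoms. So the lower line gives a path of factorizations of $B$ whose lengths form the set $L$. It starts without pairs, and it ends with pairs and a single entry whose outgoing arrow consumes a factor $Z$. It remains to show that $B$ has no other lengths.

\smallskip\noindent
CASE 1: Parts (i), (ii), and (iii).

Here $B$ is $Z^h$, $XZ^h$, or $YZ^h$ for some $h$, and the only available atoms are $X$, $Y$, $Z$, and pairs. Some edge of $Z$ has multiplicity $h$, so a factorization has $\nu\le h$ factors $Z$. The parities of the multiplicities show that $\nu$ determines the factorization, and that $\nu\equiv h\pmod 2$ in (i). Along the path, $\nu$ takes all these values from $h$ down to $0$.

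\smallskip\noindent
CASE 2: Parts (iv) and (v).

Here $B$ has two chords, each occurring once. Sorted by their number of edges, the possible products $K$ of the factors containing the chords are
\[
\begin{array}{l|c|c|c}
|K|&4&6&8\\ \hline
\text{(iv)}&(acef)&(abc)(cde)&(abc)(abcef),\ \ (acdef)(cde)\\
\text{(v)}&(abed)&(adcbef)&(abcd)(bcde),\ \ (adef)(abef)
\end{array}
\]
and three more, which we remove by the length-preserving identities
\begin{gather*}
(acdef)(abcef)=(acef)Z,\\
(abcd)(abef)=(adcbef)(ab),\qquad(adef)(bcde)=(adcbef)(de).
\end{gather*}
If a factorization consists of $K$, $\nu$ factors $Z$, and $t$ pairs, then $|B|=|K|+6\nu+2t$. So $t$ determines $|K|$ and $\nu$, and hence the length. Match the edges of $Z$ as follows:
\[
\{ab,bc\},\{cd,de\},\{ef,fa\}\ \text{ in (iv)},\qquad
\{ab,de\},\{bc,cd\},\{ef,fa\}\ \text{ in (v)}.
\]
Matched edges have equal multiplicity in each $K$ and in $Z$, hence in $B$. Therefore $t$ is even, and clearly $|B|-2t\ge4$. The path runs through $t=0,2,4,\dots$ and ends with $|B|-2t\le6$, so it meets every such $t$.
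\end{proof}

\begin{remark}
For $m=5$, part (ii) gives $\Ls(\s1^{10}\s2\,\s4^7)=\{4,5,7,8\}$. This set does not appear in the description of $\LL(C_5)$ in the arXiv version of \cite[Theorem 4.3]{GSZ}. That is a further reason to treat $m=5$ directly.
\end{remark}

\subsection{On intervals in $\LL(C_m)$ and $\LL(C_2^{m-1})$}

As in \cite[Lemma 3.2]{GS}, long intervals are obtained from short ones over $C_2^4$ by multiplying with powers of $Z^2$.

\begin{proposition}\label{int}
If a zero-sum sequence $A$ over $C_m\setminus\{\s0\}$ is not special, then $\Ls(A)\in\LL(C_2^{m-1})$.
\end{proposition}

\begin{proof}
By Proposition \ref{gap}, $\Ls(A)=[k,k+d]$ is an interval. We may suppose that $d\ge1$, so $k\ge2$. Write $A=U_1\cdots U_k$ with atoms $U_i$.

Let $m=4$. As $A$ is not special, some $U_i$ is shorter than four, so $d\le k-1$ by \eqref{size}. Part (ii) of the table and CASE 1 above give $\Ls(XZ^d)=[d+1,2d+1]$, and $\Ls(A)$ is a shift of this set by $k-d-1\ge0$.

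Now let $m\in[5,6]$. We claim that
\begin{equation}\label{bound}
k\ge2d/3\ \text{ and }\ (k,d)\ne(2,3)\quad\text{if }m=5,\qquad\qquad k\ge d/2+1\quad\text{if }m=6.
\end{equation}
For $m=5$ this follows from \eqref{size} and Lemma \ref{two}. If it fails for $m=6$, then $|A|\ge2(k+d)\ge6k-2$, that is, $\sum_i(6-|U_i|)\le2$. Since $A$ is not special, \eqref{atoms} shows that one $U_i$ is $\pm(\s1\s3\s4^2)$ and the others have length six. Then $|A|=2(k+d)$, so $A$ is a product of pairs. This contradicts $\mathsf v_{\s3}(A)=1$.

Consider the pentagons $P=(abcde)$, $Q=(abdce)$, and $R=(abdec)$. We have $\Ls(P^2)=\{2,5\}$ and
\begin{gather*}
PQ=(abce)(abde)(cd)=(bced)(ab)(cd)(ae),\\
PQR=(abc)(cde)^2(ab)(bd)(ae).
\end{gather*}
Since $PQ$ is not a product of pairs, $\Ls(PQ)=[2,4]$. The square of a triangle has the set of lengths $[2,3]$. This settles $d\le2$. Next put
\[
B_3=P^2Q,\quad B_4=PQR,\quad B_5=P^3Q,\quad B_6=P^2Q^2,\qquad k_3=k_4=3,\quad k_5=k_6=4 .
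\]
Then $[k_i,k_i+i]\subset\Ls(B_i)$ for $i\in[3,6]$. Indeed, the sets $\Ls(P^2)$ and $\Ls(PQ)$ supply all these lengths except $6,7$ for $B_4$ and $9,10$ for $B_6$. The former come from the displayed factorization of $PQR$, and the latter from writing $B_6$ as $(bcd)^2$ times seven pairs.

For $j\ge0$ we have $\Ls(Z^{2j})=\{2j+(m-2)\nu:\nu\in[0,j]\}$. As $i\ge m-3$, it follows that
\[
[k_i+2j,\ k_i+i+mj]\subset\Ls(B_iZ^{2j}).
\]
Here equality holds. Since $|B_i|=5k_i$, the bounds \eqref{size} allow no further length, except $\lfloor|B_iZ^{2j}|/2\rfloor$ when $i\in\{3,5\}$. A factorization of that length would consist of pairs and at most one triangle, whereas the five edges of $Q$ have odd multiplicity.

Finally, for $d\ge3$ write $d=i+(m-2)j$ with $i\in[3,6]$ and $j\ge0$ as small as possible. Then \eqref{bound} gives $k\ge k_i+2j$, so $\Ls(A)$ is a nonnegative shift of $\Ls(B_iZ^{2j})$.
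\end{proof}

\subsection{Proof of Theorem \ref{main}.1}
Terms equal to $\s0$ only shift a set of lengths, so Propositions \ref{copy} and \ref{int} give $\LL(C_m)\subset\LL(C_2^{m-1})$. Proposition \ref{only} shows that the inclusion is strict, that $\LL(C_m)$ is minimal, and that $\LL(C_2^{m-1})$ is maximal. \qed

\section{Proof of Theorem \ref{main}.2}\label{sec4}

The separating set and the last step of the following proof are taken from \cite[Lemmas 4.2 and 4.3]{GS}.

\begin{lemma}\label{sep}
If $m\ge7$, then $\{2,m-2,m-1\}\in\LL(C_m)\setminus\LL(C_2^{m-1})$.
\end{lemma}

\begin{proof}
Let $g$ generate $C_m$, and let $W=g^{m-2}(2g)$. In a factorization of $W(-W)$, the term $2g$ lies in $W$, in $(2g)(-g)^2$, or in a pair. The resulting lengths are $2$, $m-2$, and $m-1$.

Assume that $\Ls(UV)=\{2,m-2,m-1\}$ for atoms $U,V$ over $C_2^{m-1}$. Atoms other than pairs have no repeated term. Write $U=CS$ and $V=CT$ with $C=\gcd(U,V)$. In a factorization of length greater than two, call the factors other than pairs \emph{long}. A long factor divides neither $U$ nor $V$, so it contains a term of $S$ and a term of $T$. If there is at most one long factor, then the factorization is uniquely determined: it consists of the pairs $c^2$ with $c\mid C$, and of $ST$ if this is nonempty. Since two lengths greater than two occur, it follows that $|S|,|T|\ge2$.

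As $|UV|\le2m$, a factorization of length $m-1$ has either one long factor, of length at most four, or two long factors of length three. In the second case $|U|=|V|=m$, and a term of one of $U,V$ is a sum of two terms of the other. Since $3\notin\Ls(UV)$, an exchange then produces an atom of length $m+1$, which is impossible. So the first case holds, and $S=xy$, $T=x'y'$, and $|C|=m-2$.

A factorization of length $m-2$ now has exactly two long factors, say $xx'C_1$ and $yy'C_1$, where $C=C_1C_2$ and $|C_2|=m-4$. Then $xy'C_2$ and $yx'C_2$ have sum zero. They are atoms, because each of their nonempty zero-sum subsequences meets both $S$ and $T$. Together with the two pairs from $C_1^2$ they give $4\in\Ls(UV)$, contradicting $m\ge7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.2]
Proposition \ref{only} leaves only the inclusion $\LL(C_m)\subset\LL(C_2^{m-1})$, and Lemma \ref{sep} excludes it.
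\end{proof}

\section{Proof of Theorem \ref{main}.3 and \ref{main}.4}\label{sec5}

Each of the two maximality statements is detected by one set with three elements.

\begin{lemma}\label{ex}
If $r\ge1$ and $k\ge4$ is even, then $\{2,k,k+r\}\in\LL(C_2^r\oplus C_k)$.
\end{lemma}

\begin{proof}
Take a basis $(e_1,\dots,e_r,g)$ with $\ord(e_i)=2$ and $\ord(g)=k$. Put $F=e_1\cdots e_r$, $h=g+\sigma(F)$, $U=g^{k-1}hF$, and $W=(-g)hF$. Reduction modulo $\langle g\rangle$ shows that the atoms dividing $U(-U)$ are $\pm U$, $\pm W$, and pairs. Counting the terms $\pm h$ and $\pm g$, we find three factorizations: $U(-U)$, then $W(-W)$ times $k-2$ pairs, and finally $k+r$ pairs.
\end{proof}

Part 1 of the next proposition is due to Geroldinger and Zhong \cite[Proposition 3.5]{GZ-cat}.

\begin{proposition}\label{three}
Let $m=\D(G)\ge5$.
\begin{enumerate}
\item If $\{2,m-1,m\}\in\LL(G)$, then $G\cong C_2\oplus C_{m-1}$.
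\item If $\{2,4,m\}\in\LL(G)$, then $G\cong C_2^{m-4}\oplus C_4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L_U=\{2,k,m\}$ with $k\in\{m-1,4\}$. By Lemma \ref{two}, $G$ is neither cyclic nor an elementary $2$-group. So $\supp(U)$ has at least two elements, not all of order two. For $m=5$ the two statements coincide, and for $m=6$ the only group left by (D1) is $C_2^2\oplus C_4$. We may therefore suppose that $m\ge7$ in Statement 2.

By \eqref{rel}, a relation which is an atom has length $m+2-k$ or $m$. Hence no relation has length four, and we obtain:
\begin{equation}\label{sidon}
\text{distinct subsequences of $U$ of length two have distinct sums.}
\end{equation}
Let $g\in\supp(U)$ with $2g\ne0$. Every decomposition $U=RT$ from Lemma \ref{split} has $|R|=k-1$. So $|T|=2$ if $k=m-1$, and $|g^{-1}R|=2$ if $k=4$. By \eqref{sidon}, the decomposition does not depend on $h$. We denote it by $U=R_gT_g$, and conclude that
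\begin{equation}\label{all}
\sigma(T_g)=g\qquad\text{and}\qquad\supp(T_g)=\supp(U)\setminus\{g\}.
\end{equation}

1. Write $T_g=hh'$. Then $g=h+h'$ and $G=\langle h,h'\rangle$, so $h\ne h'$. Since $2g\ne0$, we may suppose that $2h\ne0$. Now \eqref{all} gives $T_h=gh'$, so $h=g+h'$ and $2h'=0$. As $G$ is not cyclic, $G\cong C_2\oplus C_{2n}$ for some $n$, and $2n=m-1$ by (D1).

2. Here every relation has length at least $m-2$. If $g\in\supp(U)$ and $2g\ne0$, then $R_g$ has length three and sum $-g$. By \eqref{all}, it contains all copies of $g$, and its other terms are repeated in $U$. A repeated term cannot have order two, so all multiplicities in $U$ are at most three.

Assume that some $g$ has multiplicity two. Then $R_g=g^2h$ with $h=-3g$, and $U=g^2h^vS$ with $v=\mathsf v_h(U)\in[2,3]$.

\smallskip\noindent
CASE 1: $v=2$.

The sequence $g^4S$ has length $m$, so it has a nonempty zero-sum subsequence $g^jS'$ with $S'\mid S$. Here $j\ge3$, because $U$ is an atom. The relation $g^{j-3}(-h)S'$ has length at least $m-2$, which forces $j=4$ and $S'=S$. Comparison with $\sigma(U)=0$ gives $2g=2h$, contradicting \eqref{sidon}.

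\smallskip\noindent
CASE 2: $v=3$.

Likewise, $(-g)^5S$ has a nonempty zero-sum subsequence $(-g)^jS'$. For $j\le2$ this would be a relation of length less than $m-2$. So $j\ge3$, and the relation $(-g)^{j-3}hS'$ forces $j=5$ and $S'=S$. Thus $5g=\sigma(S)=-2g-3h=7g$, contradicting $2g\ne0$.

\smallskip
Hence every repeated term $g$ has $R_g=g^3$ and order four. There is at most one such $g$, since $U=g^3h^3S$ would give the relation $(-g)(-h)S$ of length $m-4$. There is one, since every $R_x$ contains a repeated term of $U$. For any other $x\in\supp(U)$ with $2x\ne0$ we get $R_x=xg^2$, so $2x=2g$. Therefore $|2G|=2$, that is, $G\cong C_2^r\oplus C_4$. By (D1), $r=m-4$.
\end{proof}

The description of $U$ in the next proof is that of Gao and Geroldinger \cite[Theorem 3.3]{GG}. The lemma replaces the complete list of the sets $L_U$ in \cite[Proposition 5.3]{GS}.

\begin{lemma}\label{consec}
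Let $n\ge2$, and let $U$ be an atom of length $2n+1$ over $G=C_2\oplus C_{2n}$. Then $2n\in L_U$, and $L_U\cap[2,n+1]$ contains no two consecutive integers.
\end{lemma}

\begin{proof}
We have $2G\cong C_n$ and $G/2G\cong C_2^2$. Split $U$ into blocks with sums in $2G$ as follows. First remove the single terms lying in $2G$, and then two terms from the same coset as long as possible. What remains is empty or a block $abc$ with one term from each nonzero coset. The sums of the blocks form an atom over $2G$, so there are at most $n$ blocks. Since $|U|=2n+1$, the blocks are $abc$ and $n-1$ blocks of length two. By (D2), they all have the same sum $s\ne0$.

Swapping two terms from the same coset gives another such splitting. It has the same $s$, because some block is untouched if $n\ge3$, and $|2G|=2$ if $n=2$. Hence all terms in a coset are equal, and
\[
U=a^\alpha b^\beta c^\gamma\quad\text{with odd exponents, say }\alpha\ge\beta\ge\gamma .
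\]
Every repeated term $x$ satisfies $2x=s=a+b+c$. Since $\alpha\ge3$, we get $a=b+c$, and the relation $(-a)bc$ gives $2n\in L_U$. Note also that in a zero-sum subsequence of $U(-U)$ the numbers of terms from the three cosets have the same parity.

\smallskip\noindent
CASE 1: $\beta=1$.

Apart from pairs, the atoms dividing $U(-U)$ have the form $(\pm a)^i(\pm b)(\pm c)$ with $i$ odd. A factorization contains none or two of them. If it contains two, then its other factors are pairs $a(-a)$. So both have the same $i$, and the length is $2n+1-i$. Thus all elements of $L_U$ below $2n+1$ are even.

\smallskip\noindent
CASE 2: $\beta\ge3$.

Then $n\ge3$ and $b=a+c$, whence $2c=0$ and $\gamma=1$. An atom dividing $U(-U)$, other than $\pm U$ and the pairs, contains $a(-b)$ up to sign. By the parity condition it is $a(-b)c$ or $a^2(-b)^2$ up to sign. So every element of $L_U\setminus\{2\}$ is at least $(4n+2)/4$, and hence at least $n+1\ge4$.
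\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.3 and \ref{main}.4]
Both maximality statements follow from Lemma \ref{ex} and Proposition \ref{three}.

For the minimality statement, let $G\cong C_{n_1}\oplus\dots\oplus C_{n_r}$, with $1<n_1\mid\dots\mid n_r$, satisfy $\D(G)=\D^*(G)=2n+1$ and $\LL(G)\subset\LL(C_2\oplus C_{2n})$. Then the conclusions of Lemma \ref{consec} hold for every atom $U$ of length $2n+1$ over $G$. By Lemma \ref{two}, $r\ge2$.

The reduction to rank two is as in \cite{GS}. Take a basis $(e_1,\dots,e_r)$ with $\ord(e_i)=n_i$, and put $e_0=e_1+\dots+e_r$ and $U=e_0\prod_{i=1}^r e_i^{n_i-1}$. An atom dividing $U(-U)$ which is not a pair contains exactly one of the two terms $e_0,-e_0$, and so it has length at least $r+1$. A factorization contains none or two such atoms. Thus $2n\in L_U$ forces $r=2$.

If $n_1=2$, then $G\cong C_2\oplus C_{2n}$. Assume that $n_1\ge3$. Since $n_1\le(n_1+n_2)/2=n+1$, we obtain a contradiction once we find an atom $V$ of length $2n+1$ with $\{n_1-1,n_1\}\subset L_V$. Write $f=e_1$, $e=e_2$, and $N=n_2$, and consider the atom
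\[
W_1=(f+e)(-f)e^{N-1}.
\]
By \eqref{rel}, we have $n_1\in L_V$ whenever $W_1$ is a relation of $V$. So for $n_1=3$ we can take $V=U$. For $n_1\ge4$ take
\[
V=e^{N-1}(f+e)^2(f-e)f^{n_1-3},
\]
which is an atom because a zero-sum subsequence contains all or none of the $n_1$ terms outside $\langle e\rangle$. Again $W_1$ is a relation of $V$. Moreover,
\[
V(-V)=W_1\cdot\Big((f+e)(-f+e)(-e)^2\Big)\cdot\Big(f(f-e)(-f-e)^2(-e)^{N-3}\Big)\cdot\big(f(-f)\big)^{n_1-4}.
\]
The second factor has length four and is not divisible by a pair, so it is an atom. In the third factor, the $N$ terms other than $f$ all have $e$-coordinate $-1$. A zero-sum subsequence contains all or none of them, so this factor is an atom too. Hence $n_1-1\in L_V$, and the proof is complete.
\end{proof}

\end{document}
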